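\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{pt}{Part}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ent}{\mathbb{Z}}
\newcommand{\ar}[1]{\mathsf{Area}(#1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}

\title{On the Connectivity Periods of Dynamic Random Geometric Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D\'{\i}az, Mitsche and P\'erez on the expected duration of the connected and disconnected periods of a random geometric graph with moving vertices. The key fact is that conditioning on a given vertex becoming isolated changes the joint law of all the other vertices by $o(1)$ in total variation. This follows from one second moment estimate, and it lets us treat all speeds together. We also correct the explicit formulas in the original statement, and show that the starting time of a period must be averaged over the interval between two changes of direction.
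\end{abstract}

\section{Introduction}

A \emph{random geometric graph} has as vertices $n$ independent uniform points of the unit torus, two of them being adjacent when they lie within distance $r$. Its connectivity threshold was located by Penrose~\cite{Penrose97} and by Gupta and Kumar~\cite{GK}; see the monograph~\cite{Penrose03}. At the threshold, the expected number of isolated vertices is asymptotic to $\mu=ne^{-\pi r^2n}=\Theta(1)$, and the graph is connected with probability close to $e^{-\mu}$.

Motivated by mobile networks, D\'{\i}az, Mitsche and P\'erez~\cite{DMP} let each vertex, or \emph{agent}, advance a distance $s$ per step in a random direction that is renewed every $m$ steps. Their main theorem says that, at the threshold, the connected and disconnected periods have expected lengths asymptotic to
\begin{equation}\label{eq:intro}
\frac1{1-e^{-\ex B}}\qquad\text{and}\qquad\frac{e^\mu-1}{1-e^{-\ex B}},
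\end{equation}
where $B$ counts the agents that become isolated in one step. (A journal version appeared as~\cite{DMP09}; all our comparisons are with~\cite{DMP}.) Other mobility models and questions are studied in~\cite{SS,DFK}, but we know of no other approach to this theorem.

The difficulty is to find the probability that a connected graph becomes disconnected in one step. Since $s$ may be arbitrarily small, so may this probability, and an additive error $o(1)$ is not enough. In~\cite{DMP} it is obtained from the joint factorial moments of the numbers of created, destroyed and surviving isolated vertices, in four ranges of $s$, together with a dynamic analysis of five types of larger components.

Our proof of the theorem (Theorem~\ref{thm:main}) needs neither computation. We show that the event that a given agent becomes isolated is asymptotically independent of the entire configuration of the other agents (Lemma~\ref{lem:indep}). This applies directly to a global property such as connectivity, and it gives the required probability through a linear differential equation. Larger components enter only through one static expectation (Lemma~\ref{lem:small}), so the finer static results of~\cite{DMP} are not needed.

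We prove~\eqref{eq:intro} for all $s$ and $m$, but the statement in~\cite[Theorem~3.1]{DMP} needs two repairs. First, its explicit evaluations of~\eqref{eq:intro} use $4srn/\pi$ in place of $\ex B$, whereas in fact $\ex B\sim\mu(1-e^{-8srn/\pi})$. (For small $\mu$, the printed formulas would make a period shorter than one step.) Second, the argument there takes the law of the process to be invariant under time shifts. For $m>1$ this requires the starting step to be uniform modulo $m$, and we state the theorem in that way. This is necessary: by Proposition~\ref{prop:phase}, \eqref{eq:intro} can fail for a fixed starting step.

From~\cite{DMP} we keep the reduction to two consecutive steps, which is a form of Kac's formula~\cite{Kac}, the encoding of those steps by independent states, and the device of deleting one end of a changing edge. Lemma~\ref{lem:indep} rests on a dynamic analogue of the $L^2$ concentration of the area left uncovered by random discs, studied by Hall~\cite{Hall}. Deriving Poisson behaviour by comparing a conditioned law with the original one is the idea of the Stein--Chen method~\cite{BHJ}. The division of components by diameter in Lemma~\ref{lem:small} is standard~\cite{Penrose03}, and Penrose and Yang~\cite{PY} prove similar estimates in Euclidean domains. The only result we quote is Theorem~\ref{thm:static}, which is also quoted in~\cite{DMP}.

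Throughout, $\mu=\Theta(1)$ and $n$ is large. Asymptotic notation refers to $n\to\infty$, and a.a.s.\ means with probability tending to $1$.

\section{Static Properties}

Let $d$ be the Euclidean distance on the torus $[0,1)^2$, and put $p=\pi r^2$. Thus $e^{-np}=\mu/n$ and $np=\log n+O(1)$. We often use that $(1-x)^{n-O(1)}\sim e^{-nx}$ uniformly for $x=O(r^2)$. Write $\cC$ and $\cD$ for the events that the graph is connected and disconnected.

\begin{thm}[Penrose~\cite{Penrose97}]\label{thm:static}
If $\mu=\Theta(1)$, then $\pr(\cC)\sim e^{-\mu}$.
\end{thm}

For two discs of radius $r$ with centres at distance $\rho$, the part of one lying outside the other has area
$\varphi(\rho)=\int_0^{\min\{\rho,2r\}}\sqrt{4r^2-t^2}\,dt$.
This function is concave and equals $p$ for $\rho\ge2r$. Hence
\begin{equation}\label{eq:phi}
\min\{r\rho,p\}\le\varphi(\rho)\le\min\{2r\rho,p\},
\qquad\text{and}\qquad \varphi(\rho)\sim2r\rho\ \text{ if }\rho=o(r).
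\end{equation}

Call a component \emph{small} if it has at least $2$ and at most $n/2$ vertices. A disconnected graph on at most $n$ vertices has an isolated vertex or a small component.

\begin{lem}\label{lem:small}
In the random geometric graph of radius $r$ on $n$ or $n-1$ points, the number $Y$ of vertices in small components satisfies $\ex Y=O(1/\log n)$.
\end{lem}

\begin{proof}
Let $Z$ count the non-isolated vertices whose component has diameter at most $1000r$ in the metric $d$. We show that $\ex Z=O(1/\log n)$, and that $Y\le3Z$ with probability $1-O(n^{-2})$. As $Y\le n$, this suffices.

\setcounter{pt}{0}
\begin{pt}
In a component contributing to $Z$, take vertices $x,y$ at maximal distance $\rho$. The component lies in the lens of points within distance $\rho$ of both $x$ and $y$. So there is no vertex in the set $U$ of points that are outside the lens and within distance $r$ of $x$ or $y$.

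The ratio $(\ar U-p)/(r\rho)$ is a continuous function of $\rho/r\in(0,1000]$ alone. It is positive: the lens lies in the strip between the perpendiculars to $xy$ at $x$ and $y$, so $U$ contains two half-discs outside this strip, as well as a part of the strip of positive area. Its lower limit at $0$ is at least $1$, because $\ar U\ge p+\varphi(\rho)-\pi\rho^2$. Therefore $\ar U\ge p+cr\rho$ for an absolute constant $c>0$.

Each vertex of the component is $x$, $y$ or a third point of the lens, whose area is at most $\pi\rho^2$. Counting ordered pairs and triples,
\begin{align*}
\ex Z&\le\int_0^{1000r}(n^2+n^3\pi\rho^2)(1-p-cr\rho)^{n-4}\,2\pi\rho\,d\rho\\
&=O(n)\int_0^\infty(1+n\rho^2)e^{-cnr\rho}\rho\,d\rho
=O\Big(\frac1{nr^2}\Big)=O\Big(\frac1{\log n}\Big).
\end{align*}
\end{pt}

\begin{pt}
Divide the torus into square cells of side $a\in[r/4,r/3]$, and call any block of $2001\times2001$ cells a \emph{window}. The probability that some window has $200$ or more empty cells is $O(n)(1-200a^2)^{n-1}=O(n^{-2})$. Suppose that none has.

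A row or column of a window is \emph{full} if none of its cells is empty. Vertices in the same cell, or in cells sharing a side, are adjacent. In a window every full row meets every full column, so all their vertices lie in one component. Two windows differing by a shift of one cell share a full row or column, so this component $\Gamma$ is the same for all windows.

Take a vertex $x\notin\Gamma$ and the window centred at its cell. An edge changes the row and column indices by at most $4$. A path from $x$ leaving the window would thus have vertices in at least $250$ rows or $250$ columns of the window. One of these would be full, which is impossible. So every component other than $\Gamma$ lies in a window, and has diameter at most $2001\sqrt2\,a<1000r$.

If $|\Gamma|>n/2$, this gives $Y\le Z$. Otherwise, since a cell holds at most one isolated vertex, $Z\ge n/2-1-a^{-2}\ge n/3\ge Y/3$.\qedhere
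\end{pt}
\end{proof}

\section{Dynamic Properties}

Let $s=s(n)>0$ and the integer $m=m(n)\ge1$ be arbitrary. At step $0$ the $n$ agents have independent uniform positions. For each $j\in\ent$, each agent independently draws a uniform unit vector $u$, and moves by $su$ per step between steps $jm$ and $(j+1)m$. Let $\cX_t$ be the vector of positions at step $t$, and $G_t$ the corresponding graph. For an event $\cA$ of the static model, $\cA_t$ means that $\cA$ holds at step $t$.

By translation invariance, each $\cX_t$ is uniform and independent of all the directions. So the law of the process is invariant under a shift by $m$, and all the pairs $(\cX_t,\cX_{t+1})$ and $(\cX_{t+1},\cX_t)$ have the same law. We begin with steps $0$ and $1$.

The \emph{state} of an agent is the pair $\xi=(\xi_0,\xi_1)$ of its positions at these steps. The $n$ states are independent, with a common law $\nu$. Put
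\[
R_t(\xi)=\{\eta: d(\eta_t,\xi_t)\le r\},\qquad Q(\xi)=R_0(\xi)\setminus R_1(\xi).
\]
Then $\nu(R_t(\xi))=p$, and $\eta\in Q(\xi)$ if and only if $\xi\in Q(\eta)$. Let $q=\int\nu(Q(\xi))\,d\nu(\xi)$ be the probability that two given agents are adjacent at step $0$ but not at step $1$, and let $b=1-e^{-nq}$. Since $q\le p$,
\begin{equation}\label{eq:b}
b=\Theta(\min\{1,nq\})\qquad\text{and}\qquad nq=O(b\log n).
\end{equation}

\begin{lem}\label{lem:q}
The following hold uniformly in the states $\xi,\eta$.
\begin{enumerate}
\item If $s=o(r)$, then $q\sim8rs/\pi$.
\item Both $\nu(Q(\xi))$ and $q$ are $\Theta(r\min\{r,s\})$, and $1-e^{-n\nu(Q(\xi))}\sim b$.
\item If $\eta\notin R_1(\xi)$, then $\nu(R_0(\eta)\setminus R_1(\xi))\ge r^2/(16\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Conditioning on the direction $u$ of a random state gives
\begin{equation}\label{eq:diff}
\nu(R_0(\eta)\setminus R_1(\xi))=\ex\,\varphi\big(d(\eta_0+su,\xi_1)\big).
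\end{equation}
For $\eta=\xi$ the distance here is at most $2s$. If also $s\le1/4$, it equals $2s\sin(\theta/2)$ with $\theta$ uniform in $[0,2\pi)$, and has mean $4s/\pi$. By~\eqref{eq:phi}, this proves statement~1 and the upper bound in statement~2.

Let $\delta=\min\{r,s\}/4$. The first coordinate of $su$ has density at least $1/(\pi s)$ on $[-s,s]$. Its values for which the first coordinates of $\eta_0+su$ and $\xi_1$ are within $\delta$ modulo $1$ have measure at most $2\delta(2s+1)\le s$. So the distance in~\eqref{eq:diff} exceeds $\delta$ with probability at least $1/\pi$, and~\eqref{eq:diff} is at least $r\delta/\pi$. This proves the lower bound in statement~2, and statement~3 for $s\ge r/4$. If $s<r/4$ and $\eta\notin R_1(\xi)$, the distance always exceeds $r-2s>r/2$, and statement~3 again follows from~\eqref{eq:phi}.

Finally, $\nu(Q(\xi))=q$ for all $\xi$ if $s\le1/4$, while $n\nu(Q(\xi))$ and $nq$ both tend to infinity if $s>1/4$. This completes statement~2.
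\end{proof}

Let $B$ be the number of agents that are isolated at step $1$ but not at step $0$, and let $\cB$ be the event that agent $1$ is one of them. The next lemma is the core of the proof.

\begin{lem}\label{lem:indep}
We have $\ex B=n\pr(\cB)\sim\mu b$. Moreover, uniformly over all $[0,1]$-valued functions $F$ of the states of agents $2,\dots,n$,
\[
\ex(F\mid\cB)=\ex F+o(1).
\]
\end{lem}

\begin{proof}
Say that a set is \emph{hit} if it contains the state of one of the agents $2,\dots,n$. Let $\cB(\xi)$ be the event that $Q(\xi)$ is hit and $R_1(\xi)$ is not. By Lemma~\ref{lem:q}(2),
\[
\pr(\cB(\xi))=(1-p)^{n-1}\bigg(1-\Big(1-\frac{\nu(Q(\xi))}{1-p}\Big)^{n-1}\bigg)\sim\frac{\mu b}n
\]
uniformly in $\xi$, which gives the first claim. The conditional probability of $\cB$ given agents $2,\dots,n$ is $W=\int1[\cB(\xi)]\,d\nu(\xi)$, so
\[
|\ex(F\mid\cB)-\ex F|=\frac{|\ex(F\cdot(W-\ex W))|}{\ex W}\le\frac{\sqrt{\mathbf{Var}\,W}}{\ex W}.
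\]
It therefore suffices to show that $\ex W^2\le(1+o(1))(\mu b/n)^2$.

Given states $\xi,\eta$, set
\[
\rho=d(\xi_1,\eta_1),\qquad w=\frac n\mu\,e^{-nr\rho},\qquad h=\min\{1,\,n\nu(Q(\xi)\cap Q(\eta))\}.
\]
By~\eqref{eq:phi}, the probability that $R_1(\xi)\cup R_1(\eta)$ is not hit is
\begin{equation}\label{eq:two}
(1-p-\varphi(\rho))^{n-1}\le(1+o(1))(\mu/n)^2(1+w).
\end{equation}
Conditional on this event, the $n-1$ states are independent, with density at most $1/(1-2p)$ with respect to $\nu$. For $Q(\xi)$ and $Q(\eta)$ both to be hit, either their intersection is hit, or both $Q(\xi)\setminus Q(\eta)$ and $Q(\eta)\setminus Q(\xi)$ are. The events that two disjoint sets are hit are negatively correlated, as $1-x-y\le(1-x)(1-y)$ for $x,y\ge0$. So the two alternatives have conditional probabilities at most $(1+o(1))h$ and $(1+o(1))b^2$. Integrating with respect to $\nu\times\nu$,
\[
\ex W^2\le(1+o(1))\Big(\frac\mu n\Big)^2\iint(1+w)(b^2+h).
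\]
Polar coordinates give $\iint w\le2\pi/(\mu nr^2)=o(1)$. By the symmetry of $Q$, Lemma~\ref{lem:q}(2) and~\eqref{eq:b},
\[
\iint h\le n\int\nu(Q(\zeta))^2\,d\nu(\zeta)=O(nq^2)=o(b^2).
\]

It remains to check that $\iint wh=o(b^2)$. If $nq\ge1$, this follows from $h\le1$. If $nq<1$, then $s<r$ and $q=\Theta(rs)$ by Lemma~\ref{lem:q}(2), and we use
\[
\iint wh\le n\int\!\int_{Q(\zeta)}\int_{Q(\zeta)}w\;d\nu(\eta)\,d\nu(\xi)\,d\nu(\zeta).
\]
Here $\xi_1$ and $\eta_1$ lie in the annulus with centre $\zeta_1$ and radii $r$ and $r+2s$. If they subtend an angle $\theta\in[0,\pi]$ at $\zeta_1$, then $\rho\ge2r\sin(\theta/2)\ge r\theta/2$. The innermost integral is therefore at most
\[
O(nrs)\int_0^\pi e^{-nr^2\theta/2}\,d\theta=O(nq/\log n),
\]
and $\iint wh=O((nq)^2/\log n)=o(b^2)$.
\end{proof}

We can now compute the probability that connectivity changes in one step.

\begin{prop}\label{prop:2step}
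For every $t$,
\[
\pr(\cC_t\wedge\cD_{t+1})=\pr(\cD_t\wedge\cC_{t+1})\sim e^{-\mu}(1-e^{-\ex B}).
\]
\end{prop}

\begin{proof}
Both probabilities equal $\pr(\cC_0\wedge\cD_1)$. The right-hand side is $\Theta(b)$, so errors $o(b)$ may be ignored. Let $K$ be the number of isolated vertices of $G_1$. We consider $K=0$ and $K>0$ in turn.

\setcounter{pt}{0}
\begin{pt}
If $\cC_0\wedge\cD_1$ holds and $K=0$, then $G_1$ has a small component. By Lemma~\ref{lem:small} this has probability $O(1/\log n)$. Moreover, some edge of $G_0$ joins an agent $i$ in that component to an agent $j$ outside it. Then $i$ lies in a small component of $G_1-j$, and the state of $j$ lies in $Q(\xi)$, where $\xi$ is the state of $i$. Given all agents other than $j$, the last event has probability $O(q)$. Summing over $i$ and $j$, and using Lemma~\ref{lem:small} for $G_1-j$, gives the second bound $O(nq/\log n)$. Hence, by~\eqref{eq:b},
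\[
\pr(\cC_0\wedge\cD_1\wedge K=0)=O(\min\{1,nq\}/\log n)=o(b).
\]
\end{pt}

\begin{pt}
Consider the polynomial $g(x)=\ex(1[\cC_0]\,x^K)$ on $[0,1]$. Let $G_t^*$, $\cC_0^*$ and $K^*$ be defined like $G_t$, $\cC_0$ and $K$, but with agent $1$ deleted. On $\cC_0$ we have $K=B$, and on $\cB$ we have $K-1=K^*$. By symmetry among the agents,
\[
g'(x)=\ex B\cdot\ex\big(1[\cC_0]\,x^{K^*}\mid\cB\big).
\]
We claim that, uniformly in $x$,
\begin{equation}\label{eq:chain}
\begin{aligned}
\ex\big(1[\cC_0]\,x^{K^*}\mid\cB\big)&=\ex\big(1[\cC_0^*]\,x^{K^*}\mid\cB\big)+o(1)\\
&=\ex\big(1[\cC_0^*]\,x^{K^*}\big)+o(1)=g(x)+o(1).
\end{aligned}
\end{equation}

The middle equality is Lemma~\ref{lem:indep}. For the other two, let $\cF_t$ be the event that agent $1$ is the only neighbour of some agent at step $t$. Union bounds over that agent, with Lemma~\ref{lem:q}(3) and~\eqref{eq:b}, give
\begin{align*}
\pr(\cF_t)&\le np(1-p)^{n-2}=o(1),\\
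\pr(\cF_0\wedge\cB)&\le nq\Big(1-p-\frac{r^2}{16\pi}\Big)^{n-2}=o(b/n)=o(\pr(\cB)).
\end{align*}
Thus the following hold a.a.s., both unconditionally and conditional on $\cB$: agent $1$ is not isolated at step $0$; the event $\cF_0$ fails; and $G_0^*$ has no small component (by Lemmas~\ref{lem:small} and~\ref{lem:indep}). The first property ensures that $\cC_0^*$ implies $\cC_0$. By the other two, if $G_0^*$ is disconnected then it has an isolated vertex, which is also isolated in $G_0$. So a.a.s.\ $1[\cC_0]=1[\cC_0^*]$ under both laws. Also, unconditionally, a.a.s.\ agent $1$ is not isolated at step $1$ and $\cF_1$ fails, in which case $K=K^*$. This proves~\eqref{eq:chain}.

We have shown that $g'(x)=\ex B\cdot g(x)+o(b)$. Multiplying by $e^{-x\ex B}$ and integrating over $[0,1]$ yields $g(0)=e^{-\ex B}g(1)+o(b)$. Therefore
\[
\pr(\cC_0\wedge K>0)=g(1)-g(0)=\pr(\cC)(1-e^{-\ex B})+o(b),
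\]
and Theorem~\ref{thm:static} completes the proof.\qedhere
\end{pt}
\end{proof}

To pass from two steps to whole periods, let
$L_t(\cA)=\sum_{j\ge0}1[\cA_t\wedge\dots\wedge\cA_{t+j}]$
be the length of the run of $\cA$ from step $t$ on. Let $k$ be uniform in $\{1,\dots,m\}$ and independent of the agents, so that $(\cX_{k+t})_{t\in\ent}$ is stationary. When $m=1$, any fixed step may be used as $k$.

\begin{lem}\label{lem:kac}
If $\cA$ is an event of the static model with $0<\pr(\cA)<1$, then
\[
\ex\big(L_k(\cA)\mid\overline{\cA_{k-1}}\wedge\cA_k\big)=\frac{\pr(\cA)}{\pr(\overline{\cA_0}\wedge\cA_1)}.
\]
\end{lem}

\begin{proof}
Here $n$ is fixed. Put $a_j=\pr(\cA_k\wedge\dots\wedge\cA_{k+j})$. By stationarity,
\[
\ex\big(1[\overline{\cA_{k-1}}]\,L_k(\cA)\big)=\sum_{j\ge0}(a_j-a_{j+1})=\pr(\cA)-\lim_{j\to\infty}a_j,
\]
so we need only show that the limit is $0$.

The sequence $(\cX_{jm})_j$ is a random walk on the torus $[0,1)^{2n}$ with uniform start. Let $\Delta$ be its increment and $f$ the indicator of $\cA$. For nonzero $z\in\ent^{2n}$, the variable $z\cdot\Delta$ is symmetric and has no atoms, so $\lambda_z=\ex e^{2\pi iz\cdot\Delta}\in(-1,1)$. By Parseval's identity and dominated convergence,
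\[
\mathbf{Cov}\big(f(\cX_0),f(\cX_{jm})\big)=\sum_{z\ne0}|\hat f(z)|^2\lambda_z^j\to0\qquad(j\to\infty).
\]
Hence the average of $f(\cX_m),\dots,f(\cX_{jm})$ converges in $L^2$ to $\pr(\cA)<1$. The probability that this average equals $1$ therefore tends to $0$, and it is at least $a_{jm}$.
\end{proof}

The main theorem follows.

\begin{thm}\label{thm:main}
Assume that $\mu=\Theta(1)$. For any $s=s(n)>0$ and $m=m(n)\ge1$, with $k$ as above,
\[
\ex(L_k(\cC)\mid\cD_{k-1}\wedge\cC_k)\sim\frac1{1-e^{-\ex B}},\qquad
\ex(L_k(\cD)\mid\cC_{k-1}\wedge\cD_k)\sim\frac{e^\mu-1}{1-e^{-\ex B}},
\]
where
\[
1-e^{-\ex B}\sim
\begin{cases}
8\mu srn/\pi&\text{if }srn=o(1),\\
1-\exp\big(-\mu(1-e^{-8srn/\pi})\big)&\text{if }srn=\Theta(1),\\
1-e^{-\mu}&\text{if }srn=\omega(1).
\end{cases}
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:kac} to $\cC$ and $\cD$, and substitute Theorem~\ref{thm:static} and Proposition~\ref{prop:2step}. For the three cases, recall that $\ex B\sim\mu(1-e^{-nq})$. If $srn=O(1)$, then $s=o(r)$, and $nq\sim8srn/\pi$ by Lemma~\ref{lem:q}(1). If $srn\to\infty$, then $nq\to\infty$ by Lemma~\ref{lem:q}(2).
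\end{proof}

The proof of the theorem is now complete. The following example serves only to show that $k$ cannot in general be replaced by a fixed step.

\begin{prop}\label{prop:phase}
Let $m=2$, $\mu=10^{-6}$ and $srn=5\pi/8$. Then
\[
\liminf_{n\to\infty}\ \frac{1-e^{-\ex B}}{e^\mu-1}\;\ex(L_1(\cD)\mid\cC_0\wedge\cD_1)>1.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:2step}, it suffices to show that $\ex(1[\cC_0]L_1(\cD))-\pr(\cD)$ has a positive lower limit. Keep the first three terms of the sum defining $L_1(\cD)$, and write $1[\cC_0]=1-1[\cD_0]$. Since $\pr(\cD_0\wedge\cD_1)=\pr(\cD_1\wedge\cD_2)$, we get
\begin{equation}\label{eq:excess}
\ex(1[\cC_0]L_1(\cD))-\pr(\cD)\ge\pr(\cD_1\wedge\cD_2\wedge\cD_3)-2\pr(\cD_0\wedge\cD_2).
\end{equation}
Here $nq\to5$. The move from step $0$ to step $2$ is a single step of length $2s$, so Proposition~\ref{prop:2step} gives
\[
\pr(\cD_0\wedge\cD_2)\to1-2e^{-\mu}+e^{-\mu(2-e^{-10})}\le\mu e^{-10}+2\mu^2.
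\]

Let $q'$ be the probability that two given agents are adjacent at steps $1$ and $3$ but not at step $2$. Given their positions at step $2$, adjacency at steps $1$ and $3$ are independent and equally likely events, which are impossible if the distance exceeds $r+2s$. By the Cauchy--Schwarz inequality,
\[
q'\ge\frac{q^2}{\pi(r+2s)^2-\pi r^2}\sim\frac{2q}{\pi^2},
\]
so $q'\ge q/5$ for large $n$. Let $S$ count the agents isolated at all of the steps $1,2,3$. By Jensen's inequality,
\[
\ex S\ge n(1-p-2q+q')^{n-1}\ge\mu e^{-9}-o(1).
\]
Also $\ex\binom S2\le\ex\binom K2\le\mu^2/2+o(1)$, by integrating~\eqref{eq:two}. As $\pr(\cD_1\wedge\cD_2\wedge\cD_3)\ge\ex S-\ex\binom S2$, the lower limit of the right-hand side of~\eqref{eq:excess} is at least $(e-2)e^{-10}\mu-5\mu^2>0$.
\end{proof}

\section{Conclusion}

The expected lengths of the connected and disconnected periods follow from a first moment bound for small components, a second moment bound for the states in which an agent would become isolated, and Kac's formula. Once the starting step is averaged, these lengths do not depend on $m$, even for finite $n$. For a prescribed starting step, Proposition~\ref{prop:phase} shows that the time remaining until the next change of direction can matter, and it would be interesting to determine this dependence.

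\begin{thebibliography}{99}

\bibitem{BHJ} A.~D. Barbour, L.~Holst and S.~Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem{DMP} J.~D\'{\i}az, D.~Mitsche and X.~P\'erez. On the connectivity of dynamic random geometric graphs. arXiv:cs/0702074, 2007.

\bibitem{DMP09} J.~D\'{\i}az, D.~Mitsche and X.~P\'erez-Gim\'enez. Large connectivity for dynamic random geometric graphs. \emph{IEEE Trans. Mobile Comput.} 8 (2009), 821--835.

\bibitem{DFK} H.~D\"oring, G.~Faraud and W.~K\"onig. Connection times in large ad-hoc mobile networks. \emph{Bernoulli} 22 (2016), 2143--2176.

\bibitem{GK} P.~Gupta and P.~R. Kumar. Critical power for asymptotic connectivity in wireless networks. In \emph{Stochastic Analysis, Control, Optimization and Applications}, Birkh\"auser, 1999, 547--566.

\bibitem{Hall} P.~Hall. Mean and variance of vacancy for distribution of $k$-dimensional spheres within $k$-dimensional space. \emph{J. Appl. Probab.} 21 (1984), 738--752.

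\bibitem{Kac} M.~Kac. On the notion of recurrence in discrete stochastic processes. \emph{Bull. Amer. Math. Soc.} 53 (1947), 1002--1010.

\bibitem{Penrose97} M.~D. Penrose. The longest edge of the random minimal spanning tree. \emph{Ann. Appl. Probab.} 7 (1997), 340--361.

\bibitem{Penrose03} M.~D. Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.

\bibitem{PY} M.~D. Penrose and X.~Yang. On the components of random geometric graphs in the dense limit. arXiv:2501.02676, 2025.

\bibitem{SS} A.~Sinclair and A.~Stauffer. Mobile geometric graphs, and detection and communication problems in mobile wireless networks. arXiv:1005.1117, 2010.

\end{thebibliography}

\end{document}
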